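\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathrm e}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}

\title[The local threshold for strong completeness]{A two-component criterion and the local threshold for strong completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subseteq\N$ satisfy $\sum_{a\in A}\|a\theta\|=\infty$ for every nonintegral $\theta$, and suppose that $A$ has at least $M$ elements in $(\rho^k,\rho^{k+1}]$ for all large $k$. Fan proved that $A$ is strongly complete once $M$ reaches an explicit constant $M_\rho$. We show that for every $\rho>1$ and every $M\ge2$, these hypotheses force strong completeness if and only if $M>2\rho(\rho-1)$. For $M=1$ they do so when $\rho<1.3247\ldots$ and do not when $\rho\ge1.3434\ldots$. We also improve Fan's lower bound for the number of representations, obtaining the best possible exponent up to a term exponentially small in $M$. The main tool is a strong-completeness criterion with two components in place of three.
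\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\N$, let $\FS(A)$ be the set of sums of finitely many distinct elements of $A$, and let $q_A(n)$ count the ways of writing $n$ as such a sum. The set $A$ is \emph{complete} if $\FS(A)$ contains all large integers, and \emph{strongly complete} if $A\setminus F$ is complete for every finite $F$. With $\|x\|$ the distance from $x$ to $\Z$, a necessary condition for strong completeness is
\begin{equation}\label{eq:div}
\sum_{a\in A}\|a\theta\|=\infty\qquad\text{for all }\theta\in\T\setminus\{0\}.
\end{equation}
Following work of Cassels \cite{Cassels}, Erd\H{o}s \cite{Erdos} conjectured that \eqref{eq:div} implies completeness when $|A\cap(x,2x]|\to\infty$.

Fan \cite{Fan}, building on Bergelson and Simmons \cite{BS} and Griesmer \cite{Griesmer}, proved much more. For $\rho>1$, put $I_k:=(\rho^k,\rho^{k+1}]$, and call $A$ \emph{$(\rho,M)$-admissible} if it satisfies \eqref{eq:div} and $|A\cap I_k|\ge M$ for all large $k$. Let
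\[
u_\rho:=\lceil\rho(\rho-1)\rceil,\qquad M_\rho:=\min\left\{2u_\rho+1,\ 2\left\lceil\frac{\rho^3}{\rho+1}\right\rceil\right\}.
\]
By \cite[Theorem 1.1]{Fan}, a $(\rho,M)$-admissible set with $M\ge M_\rho$ is strongly complete, and
\begin{equation}\label{eq:Fan}
q_{A\setminus F}(n)\big/n^{(M-M_\rho)\log_\rho2}\to\infty
\end{equation}
for every finite $F$. Fan asked for the least $M_\rho^*$ such that all $(\rho,M_\rho^*)$-admissible sets are strongly complete \cite[Remark 4.1]{Fan}. He showed that $M_\rho^*\ge u_\rho$ for $\rho\ge2$, and that $2\le M_2^*\le5$.

Our first result decides every pair $(\rho,M)$ with $M\ge2$.

\begin{thm}\label{thm:main}
Let $\rho>1$ and let $M\ge2$ be an integer. If $M>2\rho(\rho-1)$, then every $(\rho,M)$-admissible set is strongly complete. Otherwise some $(\rho,M)$-admissible set is incomplete.
\end{thm}

For example, two elements per interval suffice exactly when $\rho<(1+\sqrt5)/2$, whereas $M_\rho=2$ only for $\rho\le1.3247\ldots$. Three suffice exactly when $\rho<(1+\sqrt7)/2$, and four exactly when $\rho<2$.

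Since $M_\rho\ge2$, the case $M=1$ is not covered by \cite[Theorem 1.1]{Fan}. Let $\rho_0=1.3247\ldots$ and $\rho_1=1.3434\ldots$ be the roots in $(1,\infty)$ of
\[
x^3-x-1\qquad\text{and}\qquad x^6-x^5-2x^4+4x^3-2x-2,
\]
respectively.

\begin{thm}\label{thm:one}
If $1<\rho<\rho_0$, then every $(\rho,1)$-admissible set is strongly complete. If $\rho\ge\rho_1$, then some $(\rho,1)$-admissible set is incomplete.
\end{thm}

The inequality $1>2\rho(\rho-1)$ holds up to $\rho=1.366\ldots$, so the rule of Theorem \ref{thm:main} is false for $M=1$. Together the two theorems give
\[
M_\rho^*=\begin{cases}1,&1<\rho<\rho_0,\\ \max\{2,\lfloor2\rho(\rho-1)\rfloor+1\},&\rho\ge\rho_1.\end{cases}
\]
For $\rho_0\le\rho<\rho_1$ we know that $M_\rho^*\in\{1,2\}$, but we have not been able to decide which value occurs.

Next we strengthen \eqref{eq:Fan}.

\begin{thm}\label{thm:count}
Let $M\ge2$ and $M>2\rho(\rho-1)$, let $A$ be $(\rho,M)$-admissible, and let $F$ be finite. Then for all large $n$,
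\begin{equation}\label{eq:count1}
q_{A\setminus F}(n)\gg n^{(M-u_\rho)\log_\rho2}.
\end{equation}
Moreover, there are $M_0,c>0$ depending only on $\rho$ such that if $M\ge M_0$, then
\begin{equation}\label{eq:count2}
q_{A\setminus F}(n)\gg n^{M\log_\rho2-1-\exp(-cM)}.
\end{equation}
For no $M$ does such a bound hold for all admissible $A$ with an exponent exceeding $M\log_\rho2-1$.
\end{thm}

For five elements per dyadic interval, \eqref{eq:Fan} says that $q_A(n)\to\infty$, while \eqref{eq:count1} gives $q_A(n)\gg n^3$.

The positive results rest on the following criterion. Call a sequence $(b_i)_{i\ge1}$ of positive integers, not necessarily increasing, \emph{ample} if for some $\epsilon\in(0,1/2)$ its partial sums $S_m$ satisfy
\begin{equation}\label{eq:ample}
\epsilon S_m\le b_{m+1}\le(1-\epsilon)S_m\qquad\text{for all large }m.
\end{equation}
An infinite set is ample if its increasing enumeration is.

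\begin{thm}\label{thm:two}
If $A$ satisfies \eqref{eq:div} and contains two disjoint ample sets $B,B'$, then $A$ is strongly complete. Moreover, there is $y_0$ such that for all large $X$, the set $\FS(A\cap[1,X])$ contains every integer in $[y_0,\Sigma-y_0]$, where $\Sigma$ is the sum of the elements of $(B\cup B')\cap[1,X]$.
\end{thm}

\begin{cor}\label{cor:ratio}
If $A=\{a_1<a_2<\cdots\}$ satisfies \eqref{eq:div} and $\limsup a_{n+2}/a_n<2$, then $A$ is strongly complete. In particular, this holds if $\limsup a_{n+1}/a_n<\sqrt2$.
\end{cor}

The criteria of \cite[Theorem 2.1]{BS} and \cite[Theorem 2.2]{Fan} use four and three components, one of which is reserved for the divergence condition. In Theorem \ref{thm:two} nothing is reserved, and $A$ may equal $B\cup B'$. The margin $\epsilon$ in the upper bound of \eqref{eq:ample} cannot be dropped: the incomplete $(2,4)$-admissible set of Theorem \ref{thm:main} contains two disjoint sets with $b_{m+1}\le S_m+O(1)$.

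The proof starts from the observation that the subset sums of an ample sequence are almost symmetric on each $[0,S_m]$, with summable defects (Section \ref{S:sym}). These symmetries confine the large Fourier coefficients, and they make the subset sums of a tail behave like an approximate group (Section \ref{S:props}). The first property shows that almost all integers are represented, and the second transfers this to all large integers (Section \ref{S:two}). The applications occupy Sections \ref{S:threshold} and \ref{S:count}.

Several ingredients have precedents. The monotonicity behind Lemma \ref{lem:sym} is related to Ruzsa's work on densities of subset sums \cite{Ruzsa}. Words with exact symmetries of this kind were studied by Fischler \cite{Fischler}. Lemma \ref{lem:stable} is modelled on the Pisot property of Arnoux--Rauzy products \cite{AD}. For geometric progressions, the link between discreteness of signed sums and the Pisot property is due to Akiyama and Komornik \cite{AK} and Feng \cite{Feng}. Geneson \cite{Geneson} proved a general central-interval theorem for complete sequences, comparable to the last assertion of Theorem \ref{thm:two}. None of these results is used in our proofs.

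\section{Symmetries of an ample sequence}\label{S:sym}

In this section and the next, $B=(b_i)$ is a fixed ample sequence and implied constants may depend on $B$. Intervals consist of integers, and all indices are large. Note that $(1+\epsilon)S_m\le S_{m+1}\le2S_m$.

Let $Q_{m,n}$ be the set of subset sums of $b_{m+1},\ldots,b_n$, including $0$. Put
\[
Q_m:=\bigcup_nQ_{m,n},\qquad U_n:=Q_{0,n},\qquad P:=Q_0,\qquad f:=\mathbf 1_P,\qquad \ell_m:=\lfloor\epsilon S_m/20\rfloor.
\]
An \emph{$m$-piece} is an interval $I$ with $\ell_m\le|I|<2\ell_m$. Any interval with at least $\ell_m$ elements can be cut into $m$-pieces. Fix $T$ with $\ell_{m+T}\ge20S_{m+1}$ for all large $m$.

The interval $[0,S_{m+1}]$ is the union of $[0,S_m]$ and $b_{m+1}+[0,S_m]$, which overlap in more than $\epsilon S_m$ points. Induction gives the first of the following facts, and the second follows by applying the first to a midpoint.
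\begin{enumerate}[label=(G\arabic*)]
\item If $m\le n$, every interval in $[0,S_n]$ with at most $\epsilon S_m$ elements lies in $q+[0,S_m]$ for some $q\in Q_{m,n}$.
\item Every interval in $[0,S_{m+T}]$ with at least $\ell_{m+T}/2$ elements contains $q+[-S_{m+1},2S_{m+1}]$ for some $q\in Q_{m+1,m+T}$.
\end{enumerate}
In particular, $P$ has bounded gaps.

For $0\le t\le p$, we measure the failure of symmetry and of periodicity by
\[
R(p):=\sum_{x=0}^p|f(x)-f(p-x)|,\qquad E(t,p):=\sum_{x=0}^{p-t}|f(x+t)-f(x)|.
\]
The triangle inequality gives
\begin{equation}\label{eq:RE}
E(t,p)\le R(p)+R(p-t),\qquad R(p-t)\le R(p)+E(t,p),
\end{equation}
and hence
\begin{equation}\label{eq:reflect}
R(2p-p')\le2R(p)+R(p')\qquad(p\le p'\le2p).
\end{equation}

We write $\eta_m$ for a nonnegative quantity with $\sum_m\eta_m<\infty$ that depends only on $B$, on $m$, and on the parameter $D$ of Lemma \ref{lem:rel} when that is present. Its value may change between occurrences. Thus a fixed multiple of $\eta_{m-K}+\cdots+\eta_{m+K}$, with $K$ fixed, is again $\eta_m$.

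\begin{lem}\label{lem:sym}
We have $|(P\cap[0,S_m])\setminus U_m|\le\eta_mS_m$ and $R(S_m)\le\eta_mS_m$. Also,
\begin{equation}\label{eq:copy}
\sum_{x=0}^{S_m}|f(q+x)-f(x)|\le\eta_mS_m\qquad(q\in Q_{m,m+T}).
\end{equation}
\end{lem}

\begin{proof}
Define $\kappa_m$ by $|(U_{m+1}\setminus U_m)\cap[0,S_m]|=\kappa_mS_m$. Let $\alpha_m$ be the least density of $U_m$ in an interval $I\subseteq[0,S_m]$ with $|I|\ge\ell_m$. By (G1), $U_{m+T}$ has density at least $\alpha_m$ in every $m$-piece of $[0,S_{m+T}]$.

By (G2), an interval in $[0,S_{m+T}]$ with at least $\ell_{m+T}$ elements can be cut into $m$-pieces and one block $q+[0,S_m]$ with $q\in Q_{m+1,m+T}$. Since $q+U_{m+1}\subseteq U_{m+T}$, the block contains at least $\alpha_m(S_m+1)+\kappa_mS_m$ elements of $U_{m+T}$. Thus $\alpha_{m+T}\ge\alpha_m+2^{-T-1}\kappa_m$, and $\sum\kappa_m<\infty$.

As $b_i>S_m$ for $i>m+T$, we have $|(P\cap[0,S_m])\setminus U_m|\le\sum_{m\le i<m+T}\kappa_iS_i$. This is the first claim, and the second follows from $U_m=S_m-U_m$. Now \eqref{eq:RE} gives $E(b_{i+1},S_{i+1})\le\eta_iS_i$. Adding the terms of $q$ in order of increasing index yields \eqref{eq:copy}.
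\end{proof}

We use two kinds of approximate periods.
\begin{itemize}
\item An integer $\tau$ is a \emph{short period of level $m$ with error $\zeta$} if $|\tau|\le\ell_m$ and $E(|\tau|,S_m)\le\zeta S_m$.
\item An integer $\delta$ is a \emph{local period of level $m$ with error $\zeta$} if there is an $m$-piece $I$, its \emph{witness}, with $I,I+\delta\subseteq[0,S_m]$ and $\sum_{x\in I}|f(x+\delta)-f(x)|\le\zeta|I|$.
\end{itemize}
For instance, $b_{m+1}$ is a local period of level $m$ with error $\eta_m$. By (G1) and \eqref{eq:copy},
\begin{equation}\label{eq:up}
E(t,S_{m+1})\le2E(t,S_m)+\eta_mS_m\qquad(0\le t\le\ell_m).
\end{equation}
So a short period of level $m-O(1)$ with error $\zeta$ is one of level $m$ with error $O(\zeta)+\eta_m$.

In parts (a) and (b) below it is important that $\zeta$ has coefficient exactly $1$.

\begin{lem}\label{lem:moves}
Let $\delta$ be a local period of level $m$ with error $\zeta$.
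\begin{enumerate}[label=(\alph*)]
\item For some $\nu\in\{0,\pm1\}$, the integer $\delta+\nu b_m$ is a local period of level $m-1$ with error $\zeta+\eta_m$.
\item If $\tau$ is a short period of level $m$ with error $\zeta'$, then for some $\nu\in\{0,\pm1\}$, the integer $\delta+\tau+\nu b_m$ is a local period of level $m$ with error $\zeta+O(\zeta')+\eta_m$.
\item Given $\gamma>0$, the local periods of level $m$, taken with their witnesses, fall into $O_\gamma(1)$ classes with the following property. If $\delta'$ has error $\zeta'$ and is in the class of $\delta$, then $|\delta'-\delta|\le\gamma S_m$, and $\delta'-\delta$ is a short period of level $m$ with error $O(\zeta+\zeta')+\eta_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the witness of $\delta$.

(a) Cut $I$ into $(m-1)$-pieces, and choose one, $I'$, on which $|f(x+\delta)-f(x)|$ has average at most $\zeta$. By (G1), there are $q,q'\in\{0,b_m\}$ such that $I'-q$ and $I'+\delta-q'$ lie in $[0,S_{m-1}]$. By \eqref{eq:copy}, $I'-q$ is a witness for $\delta+q-q'$.

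(b) If $I+\delta+\tau\subseteq[0,S_m]$, take $\nu=0$. Otherwise $I+\delta$ lies within $3\ell_m$ of an end of $[0,S_m]$. Translate it inward by $b_m$, which costs $\eta_m$ by \eqref{eq:copy}, and then translate it by $\tau$.

(c) Let $\lambda=\min\{\ell_{m-T},\gamma S_m\}$, and classify by $\lfloor\delta/\lambda\rfloor$ and $\lfloor\min I/\lambda\rfloor$. Let $\delta'$, with witness $I'$, be in the class of $\delta$, and say $\tau=\delta'-\delta\ge0$. The interval $(I\cap I')+\delta$ has at least $\ell_m/2$ elements, and the sum of $|f(x+\tau)-f(x)|$ over it is at most $2(\zeta+\zeta')\ell_m$. By (G2) it contains $q+[0,S_{m-T}]$ for some $q\in Q_{m-T,m}$. Now apply \eqref{eq:copy} and \eqref{eq:up}.
\end{proof}

Say that $p$ has \emph{height} $i$ if $S_{i-1}<p\le S_i$, and for such $p$ put
\[
\phi(p):=2p-S_i,\qquad\psi(p):=2S_{i-1}-p.
\]
Both values lie in $[\epsilon S_{i-1},S_i]$, so both maps lower the height by at most some constant $J$. The map $\psi$ lowers it by at least $1$. By \eqref{eq:reflect},
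\begin{equation}\label{eq:phipsi}
R(\phi(p)),\ R(\psi(p))\le2R(p)+\eta_iS_i.
\end{equation}

\begin{lem}\label{lem:multiple}
There is a constant $L\in\N$ such that every local period $\delta$ of level $m$ with error $\zeta$ satisfies
\[
L\delta=\sum_{m-O(1)\le i\le m}q_ib_i+u\tau.
\]
Here $q_i=O(1)$ and $|u|\le L$ are integers, and $\tau$ is a short period of level $m$ with error $O(\zeta)+\eta_m$.
\end{lem}

\begin{proof}
Put $m'=m-T$. By (G2), the witness of $\delta$ contains $q+[0,S_{m'}]$ with $q\in Q_{m',m}$. By (G1), there is $q'\in Q_{m',m}$ with $t:=q+\delta-q'\in[0,S_{m'}-\ell_{m'}]$. Comparing in turn $f(x+t)$, $f(q+x+\delta)$, $f(q+x)$ and $f(x)$, we get $E(t,S_{m'})\le(O(\zeta)+\eta_m)S_m$. By \eqref{eq:RE}, the same bound holds for $R(p)$, where $p:=S_{m'}-t$ has height $j=m-O(1)$. Since
\[
\delta=(q'-q)+(S_{m'}-S_j)+(S_j-p),
\]
it suffices to treat $S_j-p$.

Fix an integer $N_0\ge2^{J+5}/\epsilon$ and put $j'=j-JN_0$. For $0\le d\le N_0$, start from $p$, apply $\phi$ exactly $d$ times, and then apply $\psi$ until the height is at most $j'$. This gives a point $p_d\in(S_{j'-J},S_{j'}]$, and $R(p_d)\le(O(\zeta)+\eta_m)S_m$ by \eqref{eq:phipsi}. Two of these points have a difference $\tau$ with $|\tau|\le S_{j'}/N_0\le\ell_{j'-J}$. By \eqref{eq:RE} and \eqref{eq:up}, $\tau$ is a short period of level $m$ with the stated error.

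Each $p_d$ equals $\pm2^dp$ plus a bounded integer combination of the $S_i$ with $j-O(1)\le i\le j$, and all the coefficients together sum to $1$. Hence $\tau=v(S_j-p)+\sum q_i'b_i$ with bounded integers $q_i'$ and $0<|v|\le2^{N_0+1}$. Take $L=(2^{N_0+1})!$.
\end{proof}

We now construct recurrences for $B$. They are linear forms in variables $X_1,X_2,\ldots$, and $r(b)$ denotes the value of a form $r$ at $X_i=b_i$. From here on, implied constants are independent of $D$ unless a subscript says otherwise.

\begin{lem}\label{lem:rel}
Let $D\in\N$. For all large $m$ there are a probability vector $(\pi_{m,j})$, supported on $m-O(D)\le j\le m$, and a linear form $s_m$ with the following properties. Put
\[
r_m:=X_{m+1}-\sum_j\pi_{m,j}(X_{j+1}+\cdots+X_m),\qquad g_m:=2^DLr_m+s_m.
\]
\begin{enumerate}[label=(\roman*)]
\item We have $r_m(b)=0$, and $\sum_{j\le m-w}\pi_{m,j}\ll2^{-w/J}$ for $w\ge0$.
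\item The form $s_m$ involves only the $X_i$ with $m-O(D)\le i\le m$, and the absolute values of its coefficients sum to $O(1)$.
\item The form $g_m$ has integer coefficients, and $g_m(b)=u_m\tau_m$. Here $u_m$ is an integer with $|u_m|\le L$, and $\tau_m$ is a short period of level $m$ with error $\eta_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_0=\psi(S_{m+1})=S_m-b_{m+1}$ and $p_{d+1}=\phi(p_d)$. The height $j_d$ of $p_d$ satisfies $m+1-J(d+1)\le j_d\le m$. Write $S_{j_D}-p_D=\vartheta b_{j_D}$ with $0\le\vartheta<1$. Since $p_d=(S_{j_d}+p_{d+1})/2$,
\[
S_m-b_{m+1}=\sum_{d<D}2^{-d-1}S_{j_d}+2^{-D}(1-\vartheta)S_{j_D}+2^{-D}\vartheta S_{j_D-1}.
\]
Let $\pi_{m,j}$ be the total weight of $S_j$ on the right. Then (i) holds, and $2^Dr_m+\vartheta X_{j_D}$ has integer coefficients.

By \eqref{eq:phipsi} and \eqref{eq:RE}, $\vartheta b_{j_D}$ is a local period of level $j_D$ with error $\eta_m$. Write $L\vartheta b_{j_D}=\sum q_ib_i+u_m\tau_m$ by Lemma \ref{lem:multiple}, and take $s_m=L\vartheta X_{j_D}-\sum q_iX_i$. By \eqref{eq:up}, $\tau_m$ is a short period of level $m$ with error $\eta_m$.
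\end{proof}

\begin{lem}\label{lem:stable}
Let $k$ be large in terms of $D$, let $c_k,\ldots,c_{n-1}$ be real, and write $\sum_{k\le m<n}c_mr_m=\sum_i\nu_iX_i$. If $|\nu_i|\le1$ for $i>k$ and $|\sum_{i>k}\nu_ib_i|\le S_k$, then $c_m=O(1)$ for all $m$.
\end{lem}

\begin{proof}
Fix $j\in[k,n)$. Consider the Markov chain that moves from $m>j$ to $m+1$ with probability $1/2$ and to $i$ with probability $\pi_{m,i}/2$, and that stops at states $\le j$. As $r_m(b)=0$, the value of $S$ along the chain is a positive martingale.

From $m>j$ the chain moves strictly down with probability at least $\epsilon/2$, since $\sum_i\pi_{m,i}S_i\le(1-\epsilon)S_m$. It then returns to $m$ with probability at most $S_{m-1}/S_m\le1/(1+\epsilon)$. So each state $m>j$ is visited $O(1)$ times in expectation. The martingale is almost surely bounded, so the chain stops almost surely.

Let $h(m)\in[0,S_j]$ be the expected final value of $S$ when the chain starts at $m$. We claim that
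\begin{equation}\label{eq:BV}
\sum_{i>j}|h(i)-h(i-1)|\ll S_j.
\end{equation}
Let $\omega(a)$ be the oscillation of $h$ on $[a,\infty)$. Start the chain at any $m\ge a$, and let $Z'$ be its first position $\le a$. The bound on visits and Lemma \ref{lem:rel}(i) give $\PP(Z'\le a-w)\ll2^{-w/J}$. Choose a constant $w_0$ for which this probability is at most $1/2$, and assume $a\ge j+w_0$.

From $Z'$, follow the chain until it is at $a$, has stopped, or has made one step that is not upward. The resulting position $Z$ equals $a$ with probability at least $c_0:=2^{-w_0-1}$. Also $\PP(Z\le a-w)\ll2^{-w/(2J)}$, and $h(m)=\mathbb E\,h(Z)$. Comparing two starting points gives
\[
\omega(a)\le(1-c_0)\omega(a-w)+O(2^{-w/(2J)}S_j)\qquad(w_0\le w\le a-j).
\]
Iterating $w$ times, we obtain $\omega(j+w^2)\ll((1-c_0)^w+2^{-w/(2J)})S_j$, which implies \eqref{eq:BV}.

Put $z_i=S_i-h(i)$, so that $z_i=0$ for $i\le j$. At $X_i=z_i-z_{i-1}$, the form $r_m$ takes the value $z_{m+1}-2z_m+\sum_i\pi_{m,i}z_i$. This vanishes for $m\ne j$, and for $m=j$ it equals $z_{j+1}\ge b_{j+1}\ge\epsilon S_j$. Therefore
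\[
\epsilon S_j|c_j|\le\Big|\sum_{i>j}\nu_ib_i\Big|+\sum_{i>j}|h(i)-h(i-1)|\ll S_j.\qedhere
\]
\end{proof}

\section{Spectral decay and covering}\label{S:props}

As in \cite{Fan}, let $H_1(B):=\{\theta\in\T:\sum_i\|b_i\theta\|<\infty\}$. Write $\e(x)=\exp(2\pi ix)$.

\begin{prop}\label{prop:decay}
There are continuous functions $W_m$ on $\T$, nonincreasing in $m$, such that
\[
\Big|\sum_{x=0}^{S_m}f(x)\e(x\theta)\Big|\le(S_m+1)W_m(\theta)
\]
and $W_m(\theta)\to0$ for every $\theta\notin H_1(B)$.
\end{prop}

\begin{proof}
Let $z(I)$ be the average of $f(x)\e(x\theta)$ over $I$. Let $Z_m$ be the convex hull of the $z(I)$ with $I\subseteq[0,S_m]$ and $|I|\ge\ell_m$. Let $\mu_m(\theta)$ be the largest modulus in $Z_m$, and $\omega_m$ its diameter. An $m$-piece $I\subseteq[0,S_{m+T}]$ lies in some $q+[0,S_m]$ with $q\in Q_{m,m+T}$, and then
\begin{equation}\label{eq:z}
|z(I)-\e(q\theta)z(I-q)|\le\eta_m.
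\end{equation}
Hence $\mu_{m+1}\le\mu_m+\eta_m$, and we take $W_m=\mu_m+\sum_{i\ge m}\eta_i$.

Suppose that $\mu_m(\theta)\to\mu>0$. Let $x_i\in[-1/2,1/2)$ be congruent to $b_i\theta$ modulo $1$, and put $V_n=\sum_{i\le n}|x_i|$. We must show that $V_n$ is bounded.

By (G2), any $I\subseteq[0,S_{m+T}]$ with $|I|\ge\ell_{m+T}$ can be cut into $O(1)$ $m$-pieces, two of which are $I'=q+[0,\ell_m)$ and $I''=I'+b_{m+1}$ with $q\in Q_{m+1,m+T}$. Choose $I$ with $|z(I)|=\mu_{m+T}$. Each piece has weight $\gg1$, and its average has modulus at most $\mu+o(1)$. So all these averages equal $z(I)+o(1)$. But $z(I'')=\e(x_{m+1})z(I')+o(1)$ by \eqref{eq:z}. Thus $x_m\to0$.

For an arbitrary such $I$, the same decomposition shows that $z(I)$ is within $O(V_{m+T}-V_m)+\eta_m$ of the set $c\,z([0,\ell_m))+(1-c)Z_m$, where $c>0$ is a constant. Consequently
\[
\omega_{m+T}\le(1-c)\omega_m+O(V_{m+T}-V_m)+\eta_m.
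\]
It follows that $\omega_m\to0$ and $\sum_{m\le n}\omega_m\ll V_n+1$.

Now apply Lemma \ref{lem:rel}. For large $m$ all points of $Z_m$ have modulus at least $\mu/2$. Comparing $z([0,\ell_m))$ with $z(|\tau_m|+[0,\ell_m))$ therefore gives $\|\tau_m\theta\|\ll_\theta\omega_m+\eta_m$. We have $g_m(x)\equiv u_m\tau_m\theta\pmod1$ and $g_m(x)\to0$. So $|g_m(x)|\le L\|\tau_m\theta\|$ for all $m\ge k$, where $k$ depends on $D$ and $\theta$. With Lemma \ref{lem:rel}(ii), this yields
\begin{equation}\label{eq:rsum}
2^D\sum_{k\le m<n}|r_m(x)|\le O_\theta(DV_n)+O_{\theta,D}(1).
\end{equation}

Put $\nu_i=\operatorname{sgn}x_i$ for $k<i<n$, and choose $\nu_n=O(1)$ so that $\sum_{k<i\le n}\nu_ib_i=0$. The $r_m$ are triangular, so some $\sum_{k\le m<n}c_mr_m$ has these coefficients at the indices $i>k$. By Lemma \ref{lem:stable}, $c_m=O(1)$. Evaluating at $x$ and using \eqref{eq:rsum} gives
\[
V_n\le O_\theta(D2^{-D}V_n)+O_{\theta,D}(1).
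\]
Taking $D$ large in terms of $\theta$ shows that $V_n$ is bounded.
\end{proof}

Let $\mathcal V_k$ be the set of finite sums $\sum_{i>k}n_ib_i$, with integers $|n_i|\le2$, that lie in $[-2S_k,2S_k]$. The next result says that $\mathcal V_k$ has bounded size modulo approximate periods of $f$.

\begin{prop}\label{prop:cover}
For every $\gamma\in(0,1/2)$ there is $K$ such that for all large $k$, the set $\mathcal V_k$ splits into at most $K$ classes with the following property. The difference $t$ of any two elements of one class satisfies $|t|\le\gamma S_k$ and $E(|t|,S_k)\le\gamma S_k$.
\end{prop}

\begin{proof}
Let $D$ be a large constant, to be fixed below, and put $L_1=2^DL$. Let $N$ bound the number of classes in Lemma \ref{lem:moves}(c) with parameter $1$.

Take $\delta=\sum_{k<i\le n}n_ib_i\in\mathcal V_k$. For $m=n,n-1,\ldots,k$ we construct a decomposition
\begin{equation}\label{eq:state}
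\delta=v(b)+\sum_{\lambda\in\mathcal L}\lambda+\delta_0.
\end{equation}
Here $v$ is an integer form in $X_1,\ldots,X_m$, $\mathcal L$ is a list of at most $NL$ local periods of level $m$, and $\delta_0$ is one further local period of level $m$. At $m=n$ we take $v=\sum n_iX_i$, the empty list, and $\delta_0=0$. We pass from $m+1$ to $m$ in four steps.
\begin{enumerate}
\item Lower $\delta_0$ and each member of $\mathcal L$ to level $m$ by Lemma \ref{lem:moves}(a). Compensate in the coefficient of $X_{m+1}$ in $v$.
\item Write that coefficient as $L_1c_m+a$ with integers $c_m$ and $0\le a<L_1$. Subtract $c_mg_m+aX_{m+1}$ from $v$, and append $a$ copies of $b_{m+1}$ to $\mathcal L$. Set aside $c_mg_m(b)$, which is a sum of at most $L|c_m|$ short periods $\pm\tau_m$.
\item While some class contains $L$ members $\lambda_1,\ldots,\lambda_L$ of $\mathcal L$, remove them. Their sum is $L\lambda_1+\sum_i(\lambda_i-\lambda_1)$. By Lemmas \ref{lem:multiple} and \ref{lem:moves}(c), this is a bounded integer combination of the $b_i$ with $m-O(1)\le i\le m$, plus at most $2L$ short periods. Add the combination to $v$ and set the short periods aside. This happens at most $N+L_1$ times.
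\item Add the short periods that were set aside to $\delta_0$, one at a time, by Lemma \ref{lem:moves}(b). Compensate in the coefficient of $X_m$ in $v$.
\end{enumerate}

\emph{The coefficients are bounded.} Put $c^*=\max|c_m|$. The final form is
\[
v=\sum n_iX_i+w-\sum_{k\le m<n}c_mg_m,
\]
where $w$ collects all other changes. The coefficients of $w$ are $O_D(1)+O(c^*)$. Write
\[
v=\tilde v-L_1\sum c_mr_m,\qquad\tilde v:=\sum n_iX_i+w-\sum c_ms_m.
\]
By Lemma \ref{lem:rel}(ii), all coefficients of $\tilde v$ are at most $V:=O_D(1)+O(Dc^*)$ in absolute value, and we may assume $V\ge1$. By \eqref{eq:state}, $\tilde v(b)=v(b)=O(S_k)$. So the part of $\tilde v$ with indices $i>k$ has value $O(VS_k)$ at $b$. That part agrees with the corresponding part of $L_1\sum c_mr_m$, because $v$ involves no index above $k$. Lemma \ref{lem:stable} now gives
\[
2^DLc^*\le O_D(1)+O(Dc^*).
\]
Fixing $D$ large enough, we get $c^*=O(1)$. Hence $v$ has bounded integer coefficients and involves only indices $k-O(1)\le i\le k$. There are $O(1)$ possibilities for $v$.

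\emph{The errors are small.} A member of $\mathcal L$ has error $\eta_m$ when it is created at level $m$, and its error grows by $\eta_i$ at each level $i$ that it survives. The list never has more than $NL+L_1$ members. So the final errors of all members, whether removed or not, add up to $O(\sum_{m\ge k}\eta_m)$.

Each short period from step (3) has error at most $\eta_m$ plus a constant times the total error of the group removed, and each group is removed only once. Step (2) contributes $O(1)$ short periods with error $\eta_m$ at level $m$. By Lemma \ref{lem:moves}(a),(b), the final error of $\delta_0$ is also $O(\sum_{m\ge k}\eta_m)$. All these errors tend to $0$ as $k\to\infty$, uniformly in $\delta$.

\emph{The classes.} Pad $\mathcal L$ with zeros to length $NL$. Classify $\delta$ by $v$ and by the classes of its $NL+1$ local periods under Lemma \ref{lem:moves}(c) with parameter $\gamma/(NL+1)$. Two elements of one class differ by $t=\sum t_i$, where $\sum|t_i|\le\gamma S_k$ and $\sum E(|t_i|,S_k)=o(S_k)$.

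If $x,x+t\in[0,S_k]$, we can pass from $x$ to $x+t$ without leaving $[0,S_k]$ by taking the positive steps $t_i$ first when $x\le S_k/2$, and the negative ones first otherwise. Thus $E(|t|,S_k)\le2\sum E(|t_i|,S_k)=o(S_k)$.
\end{proof}

\section{The two-component criterion: Proof of Theorem \ref{thm:two}}\label{S:two}

We attach primes to the objects associated with a second ample sequence $B'$, and use the same $\epsilon$ for both.

\begin{prop}\label{prop:pair}
Let $B,B'$ be ample sequences with $H_1(B)\cap H_1(B')=\{0\}$. There is $y_0$ such that $[y_0,S_n+S'_{n'}-y_0]\subseteq U_n+U'_{n'}$ for all large $n,n'$.
\end{prop}

\begin{proof}
For large $k$, let $k'$ be the least index with $S'_{k'}\ge S_k$. Put $Y=S_k$, $Y'=S'_{k'}\le2Y$, $\ell=\ell_k$ and $\ell'=\ell'_{k'}$. Let $F,F'$ be the indicators of $P\cap[0,Y]$ and $P'\cap[0,Y']$, and let $G=F*F'$.

\emph{Step 1: there is $c>0$ such that $G(x)\ge cY$ for all but $o(Y)$ integers $x\in[\ell,Y+Y'-\ell]$.} Choose $H$ so that both $P$ and $P'$ meet any $H$ consecutive nonnegative integers. Let $\chi$ be the uniform probability measure on $[0,H)$. On the stated range, $(G*\chi)(x)\ge(\ell-2H)/H^2\ge2cY$. By Parseval's identity and the Cauchy--Schwarz inequality,
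\[
\sum_x|G(x)-(G*\chi)(x)|^2=\int_\T|\widehat F\widehat F'|^2|1-\widehat\chi|^2\ll Y^3\sup_\T W_kW'_{k'}|1-\widehat\chi|^2.
\]
By Proposition \ref{prop:decay}, the continuous functions under the supremum decrease to $0$ at every point. By Dini's theorem the supremum tends to $0$, and the claim follows.

\emph{Step 2: for every $k$, we have $(Q_k-Q_k)+(Q'_{k'}-Q'_{k'})=\Z$.} The tails $(b_i)_{i>k}$ and $(b'_i)_{i>k'}$ satisfy the hypotheses of the proposition. By Step 1 applied to them, $Q_k+Q'_{k'}$ has density tending to $1$ in a sequence of arbitrarily long intervals. So every integer is a difference of two of its elements.

\emph{Step 3: the conclusion.} Let $\gamma=\min\{c/20,\epsilon/100\}$, and let $K$ be valid in Proposition \ref{prop:cover} for both sequences. Fix $k$ so large that Step 1 has fewer than $Y/K^2$ exceptions, and that $G(x)\ge cY/2$ implies $x\in U_k+U'_{k'}$. The latter is possible by Lemma \ref{lem:sym}.

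For each $w\in[0,Y]$, write $w=d_w+d'_w$ with $d_w\in Q_k-Q_k$ and $d'_w\in Q'_{k'}-Q'_{k'}$, taking $d_0=d_0'=0$. Put $y_0=2(\max|d_w|+\ell')$. For large $n,n'$, every $y\in[y_0,S_n+S'_{n'}-y_0]$ can be written as $y_1+y_2$ with
\[
y_1\in[y_0/2,S_n-y_0/2],\qquad y_2\in[y_0/2,S'_{n'}-y_0/2].
\]
By (G1), there are $q_w\in Q_{k,n}$ and $q'_w\in Q'_{k',n'}$ with
\[
u_w:=y_1+d_w-q_w\in[\ell,Y-\ell],\qquad u'_w:=y_2-d_w-q'_w\in[\ell',Y'-\ell'].
\]
Put $x_w=u_w+u'_w=y-q_w-q'_w$. It suffices to find $w$ with $G(x_w)\ge cY/2$.

Observe that
\[
u_w-u_0=d_w-q_w+q_0\in\mathcal V_k,\qquad u'_w-u'_0+w=d'_w-q'_w+q'_0\in\mathcal V'_{k'}.
\]
Some set $\mathcal W$ of at least $Y/K^2$ values of $w$ yields the same pair of classes. Fix $w_1\in\mathcal W$. For $w\in\mathcal W$ we have
\[
x_w=(x_{w_1}+w_1-w)+t+t',
\]
where $t=u_w-u_{w_1}$ and $t'=u'_w+w-u'_{w_1}-w_1$ satisfy the bounds of Proposition \ref{prop:cover} for $B$ and $B'$, respectively.

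As $|t|+|t'|\le3\gamma Y\le\ell'$, the distinct integers $x_{w_1}+w_1-w$ all lie in $[\ell,Y+Y'-\ell]$. So $G\ge cY$ at one of them. Translation by $t$ changes $G$ by at most
\[
\sum_u|F(u+t)-F(u)|\le2|t|+E(|t|,Y)\le3\gamma Y,
\]
and translation by $t'$ changes it by at most $6\gamma Y$. Hence $G(x_w)\ge(c-9\gamma)Y\ge cY/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The hypotheses survive finite deletions, so it is enough to prove the second assertion. We use the following classical fact (\cite{Eggleston}; see \cite[Lemma 3.1]{Fan}): if an unbounded sequence of positive integers has $b_{m+1}/b_m$ bounded, then $\|b_m\theta\|\to0$ for only countably many $\theta\in\T$. Thus $\Theta:=(H_1(B)\cap H_1(B'))\setminus\{0\}$ is countable. If it is empty, we apply Proposition \ref{prop:pair} directly.

Otherwise we bundle elements of $C:=A\setminus(B\cup B')$, as in the proof of \cite[Lemma 2.6]{Fan}. For $\theta\in\Theta$, the series $\sum_{a\in C}\|a\theta\|$ diverges. So every tail of $C$ has a finite subset whose sum $v$ satisfies $\|v\theta\|\ge1/8$: either one element will do, or we add residues of one sign until their sum first passes $1/8$ in absolute value.

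List $\Theta$ as $\theta_1,\theta_2,\ldots$, with each element occurring infinitely often. Choose disjoint finite subsets of $C$ with sums $v_j$ such that $v_1$ is large, $v_{j+1}\ge4v_j$, and $\|v_j\theta_j\|\ge1/8$. Insert $v_j$ into $B$ just before $b_{m+1}$, where $m$ is least with $\epsilon S_m\ge v_j$. Then $\epsilon S_m/2<v_j\le b_{m+1}$.

Any term placed after $b_m$ and no later than $b_{m+1}$ lies in $[\epsilon S_m/2,(1-\epsilon)S_m]$, and the sum of its predecessors lies in $[S_m,2S_m]$. So the new sequence $\tilde B$ is ample, and $H_1(\tilde B)\cap H_1(B')=\{0\}$. The initial segment of $\tilde B$ that ends with the largest element of $B\cap[1,X]$ is built from elements of $(A\setminus B')\cap[1,X]$, each used at most once. Proposition \ref{prop:pair} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
Suppose that $a_{n+2}\le\lambda a_n$ for large $n$, with $\lambda<2$, and fix $\mu>1$ with $\lambda\mu<2$. The terms of odd index and those of even index each contain a subsequence with consecutive ratios in $[\mu,\lambda\mu]$. Such a subsequence satisfies
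\[
\frac{b_{m+1}}{\lambda\mu-1}-O(1)\le S_m\le\frac{b_{m+1}}{\mu-1},
\]
so it is ample.
\end{proof}

\section{The threshold: Proofs of Theorems \ref{thm:main} and \ref{thm:one}}\label{S:threshold}

The positive assertions of both theorems follow from Theorem \ref{thm:two} and the next lemma.

\begin{lem}\label{lem:split}
Let $A_0$ consist of exactly $M$ integers from each $I_k$ with $k\ge k_0$. Suppose that $M\ge2$ and $M>2\rho(\rho-1)$, or that $M=1$ and $\rho<\rho_0$. Then $A_0$ is the union of two disjoint ample sets.
\end{lem}

\begin{proof}
The lower bound in \eqref{eq:ample} holds for every infinite subset of $A_0$, so only the upper bound matters.

If $M=1$, split according to the parity of $k$. The predecessors of an element of $I_k$ in its part sum to at least $\rho^k/(\rho^2-1)-O(1)$, and $1/(\rho^2-1)>\rho$. For $M\ge2$, put $\sigma=M/(\rho-1)>2\rho$. If $M$ is even, divide each block equally. The predecessors then sum to at least $\sigma\rho^k/2-O(1)$.

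Let $M\ge3$ be odd. Considering $\rho<2$ and $\rho\ge2$ separately shows that $\sigma>3$ and $M>\rho+1$. Fix $\varkappa>1$ with $2\varkappa\rho\le\sigma$ and $(\varkappa-1)\rho\le(\sigma-3)/2$.

\emph{Claim.} Given $|d|\le1/2$ and $M$ numbers in $[1,\rho]$, we can divide the numbers into two nonempty parts, labelled $\pm$, and choose $t_\pm=\sigma/2\pm d'$ with $|d'|\le1/2$, so that the following hold.
\begin{itemize}
\item For each $x$ in part $\pm$, the sum of $t_\pm$ and the predecessors of $x$ in that part is at least $\varkappa x$.
\item The sum of $t_\pm$ and all of part $\pm$ is at least $\rho(\sigma/2\pm d)$.
\end{itemize}

To prove this, choose $j\in\Z+1/2$ with $|\rho d-j|\le1/2$. Then $m_\pm=M/2\pm j$ are positive integers. Since $\rho\sigma=\sigma+M$,
\[
u_\pm:=\rho(\sigma/2\pm d)-m_\pm=\sigma/2\pm(\rho d-j).
\]
By symmetry we may assume $u_-\le u_+$. Give $m_\pm$ of the numbers to part $\pm$, with the smallest number $x_0$ going to part $-$. Put $t_-=\max\{u_-,\varkappa x_0\}$ and $t_+=\sigma-t_-$. Then $\sigma/2-1/2\le t_-\le\sigma/2$.

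The first property holds because $t_-\ge\varkappa x_0$, while $t_-+x_0$ and $t_+$ are both at least $\sigma/2\ge\varkappa\rho$. The second is clear for part $-$. For part $+$, note that $u_-\ge(\sigma-1)/2$ and the choice of $\varkappa$ give $t_--u_-\le x_0-1$. Hence $t_++m_+x_0\ge u_++m_+$. This proves the claim.

Apply the claim to the rescaled blocks $\rho^{-k}(A_0\cap I_k)$ for $k=n,n-1,\ldots,k_0$, starting with $d=0$ and using each $d'$ as the next $d$. We obtain a partition of $A_0\cap[1,\rho^{n+1}]$ in which both parts meet every block, and the predecessors of each $b$ in its part sum to at least $\varkappa b-\sigma\rho^{k_0}$. K\"onig's lemma yields such a partition of all of $A_0$.
\end{proof}

We turn to the incomplete sets.

\begin{prop}\label{prop:example}
Suppose that for some $t>0$,
\[
\Phi(t):=\sum_{k\in\Z}\dist\big([t\rho^k,t\rho^{k+1}],\Z\big)\le\frac2M.
\]
Then there is an incomplete $(\rho,M)$-admissible set.
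\end{prop}

\begin{proof}
Let $r_k$ be an integer nearest to $[t\rho^k,t\rho^{k+1}]$. Fix $K$ such that $r_k=0$ for $k\le-K$ and $t\rho^K(\rho-1)\ge2(M+2)$.

We construct $A$ in stages. At stage $j$ we have a prime $q_j$, integers $n_j,z_j,w_j$, and the set $A_j=A\cap[1,\rho^{n_j}]$, such that:
\begin{itemize}
\item no subset sum of $A_j$, including $0$, is congruent to $z_j$ or $z_j+w_j$ modulo $q_j$;
\item $0<w_j<q_j$, and $I_{n_j}$ has length at least $(M+2)q_j$.
\end{itemize}
Start with $q_1=3$, $z_1=w_1=1$, $A_1=\emptyset$ and $n_1$ large.

Given stage $j$, let $h\to\infty$. The prime number theorem for progressions gives a prime
\[
q_{j+1}\equiv w_j\pmod{q_j},\qquad q_{j+1}=(1+o(1))\rho^h/t.
\]
Put $n_{j+1}=h+K$. For $n_j\le k<n_{j+1}$, consider the integers of $I_k$ that are congruent to $r_{k-h}q_{j+1}$ modulo $q_j$. Add to $A$ the $M$ of them closest to $r_{k-h}q_{j+1}$, or the closest $M+1$ when $k=n_j$.

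For these new elements put $\epsilon_a=a-r_{k-h}q_{j+1}$, which is a multiple of $q_j$. For $a\in A_j$ put $\epsilon_a=a$. Then
\[
\sum_{a\in A_{j+1}}|\epsilon_a|\le(M\Phi(t)+o(1))q_{j+1}\le(2+2^{-j-2})q_{j+1}.
\]
Let $E$ be the sum of the negative $\epsilon_a$. Every subset sum of $A_{j+1}$ is congruent modulo $q_{j+1}$ to an integer in $[E,E+(2+2^{-j-2})q_{j+1}]$, and that integer is congruent modulo $q_j$ to a subset sum of $A_j$.

Now let $y\equiv z_j\pmod{q_j}$ with $E+2^{-j-2}q_{j+1}<y<E+q_{j+1}$. In the above range, only $y$ and $y+q_{j+1}$ can be congruent to $y$ modulo $q_{j+1}$. They are congruent to $z_j$ and $z_j+w_j$ modulo $q_j$. So no subset sum of $A_{j+1}$ is congruent to $y$ modulo $q_{j+1}$. Let $z_{j+1}$ and $z_{j+1}+w_{j+1}$ be the least and the greatest such $y$. Fixing $h$ large completes the stage, with $q_{j+1}>q_j$ and
\begin{equation}\label{eq:w}
q_j\mid w_{j+1},\qquad(1-2^{-j-1})q_{j+1}\le w_{j+1}<q_{j+1}.
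\end{equation}

All elements of $A$ in $(\rho^{n_j},\rho^{h-K+1}]$ are multiples of $q_j$, and we may assume $\rho^{h-K+1}\ge2q_j$. So the integer in $[q_j,2q_j)$ congruent to $z_j$ modulo $q_j$ is not in $\FS(A)$. Hence $A$ is incomplete.

To verify \eqref{eq:div}, suppose that $\|a\theta\|\to0$ along $A$. The set $A\cap I_{n_j}$ contains two consecutive multiples of $q_j$, so $\|q_j\theta\|\to0$. Write $\theta=p_j/q_j+\xi_j$ with $p_j\in\Z$ and $q_j\xi_j\to0$. The multiples of $q_j$ mentioned above start at $O(q_j)$, have consecutive ratios at most $\rho^2$, and end at a number $\gg q_{j+1}$. For large $j$, induction along them gives $|a\xi_j|=\|a\theta\|$ for each such $a$. Hence $q_{j+1}\xi_j\to0$, and
\[
D_j:=q_{j+1}(\xi_j-\xi_{j+1})\to0.
\]

Write $q_{j+1}=uq_j+w_j$ with $u\in\Z$. Since $q_{j-1}\mid w_j$, the number $q_{j+1}\xi_{j+1}-uq_j\xi_j-w_j\xi_{j-1}$ is an integer. It tends to $0$, so it vanishes for large $j$. This means that $|D_j|=(w_j/q_j)|D_{j-1}|$. By \eqref{eq:w}, $\prod w_j/q_j>0$, so $D_j=0$ for all large $j$. Thus $\theta=p_j/q_j$ for all large $j$. As the $q_j$ are distinct primes, $\theta\in\Z$.
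\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:one}]
Suppose first that $\rho(\rho-1)\ge1$, and take $t=1$. Every interval in $\Phi(1)$ with $k\ge-1$ contains an integer, so
\[
\Phi(1)\le\sum_{k\le-2}\rho^k=\frac1{\rho(\rho-1)}.
\]
Proposition \ref{prop:example} applies whenever $M\le2\rho(\rho-1)$. This proves Theorem \ref{thm:main}, and it also settles $M=1$ for $\rho\ge(1+\sqrt5)/2$.

If $\sqrt2\le\rho\le(1+\sqrt5)/2$, the only possible additional contribution to $\Phi(1)$ comes from $k=2$. Hence $\Phi(1)\le1/(2-\sqrt2)+(3-2\sqrt2)<2$.

If $\rho_1\le\rho\le\sqrt2$, take $t=2$. The intervals with $k=-3$ or $k\ge-1$ contain integers. Measuring the distance to $1$ for $k=-2,-4,-5$, and to $0$ for $k\le-6$, we get
\[
\Phi(2)\le\Big(\frac2{\rho^2}-1\Big)+\Big(1-\frac2{\rho^3}\Big)+\Big(1-\frac2{\rho^4}\Big)+\frac2{\rho^5(\rho-1)}=2-\frac{p(\rho)}{\rho^5(\rho-1)},
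\]
where $p$ is the sextic defining $\rho_1$. Since $p(1+x)=x^6+5x^5+8x^4+6x^3+5x^2+3x-2$ is increasing for $x\ge0$, we conclude that $\Phi(2)\le2$.
\end{proof}

\section{Counting representations: Proof of Theorem \ref{thm:count}}\label{S:count}

We may assume $F=\emptyset$. Choose $A_0\subseteq A$ as in Lemma \ref{lem:split}, and let $\Sigma_k$ be the sum of the elements of $A_0\cap[1,\rho^k]$. Then $\Sigma_k\ge M\rho^k/(\rho-1)-O(1)$. By Theorem \ref{thm:two},
\begin{equation}\label{eq:central}
[y_0,\Sigma_k-y_0]\cap\Z\subseteq\FS(A\cap[1,\rho^k])\qquad\text{for all large }k.
\end{equation}

Let $G_k\subseteq A_0$ consist of $u_\rho$ elements from each $I_i$ with $i\ge k$. Each element of $G_k$ exceeds the sum of its predecessors by at most $\rho^{k+1}$. By induction, consecutive subset sums of $G_k$, starting from $0$, differ by at most $\rho^{k+1}$.

Fix a large $k$ with $\Sigma_k\ge2y_0+\rho^{k+1}$. Then every integer $\ge y_0$ is a sum of distinct elements of $(A\cap[1,\rho^k])\cup G_k$. Among the other elements of $A_0$, we can choose $(M-u_\rho)\log_\rho n-O(1)$ whose sum is at most $n/2$. Each subset of these extends to a representation of $n$, which proves \eqref{eq:count1}.

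For \eqref{eq:count2}, let $\xi_{k,n}=\frac12\sum\pm a$, summed over $a\in A_0\cap(\rho^k,\rho^n]$ with independent uniform signs. The treatment of the minor arcs below is the Erd\H{o}s--Kahane argument; see \cite{PSS}.

\begin{lem}\label{lem:local}
There are $C\ge\rho$ and $\beta\in(0,1/2)$, depending only on $\rho$, with the following property. If $M$ is large in terms of $\rho$ and $T=\lfloor(\cos\pi\beta)^{-M/2}\rfloor$, then
\[
\PP(|\xi_{k,n}-y|\le C\rho^k)\ge\rho^{k-n}/M
\]
whenever $k_0\le k<n\le k+T$ and $|y|\le C\rho^n$.
\end{lem}

\begin{proof}
Implied constants here depend only on $\rho$. Take a nonzero real even Schwartz function $\phi$ with $|\phi|\le1$ and $\widehat\phi$ supported in $|\theta|<1/(4\rho)$. Choose $C\ge\rho$ so large that $\psi(x)=(1-x^2/C^2)\phi(x)^2$ has positive integral. Choose $\beta$ so small that $(1+\rho^2)\beta<1/2$, $C\rho\beta\le1/6$, and $\widehat\psi\ge\widehat\psi(0)/2$ on $[-\beta,\beta]$.

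Since $\psi\le\mathbf 1_{[-C,C]}$, the probability is at least
\[
\rho^k\int_{|\theta|<\rho^{-k-1}/2}\widehat\psi(\rho^k\theta)\cos(2\pi y\theta)\prod_a\cos(\pi a\theta)\,d\theta.
\]
On $|\theta|\le\beta\rho^{1-n}$ the integrand is $\gg\exp(-O(M\rho^{2n}\theta^2))$. So this range contributes $\gg\rho^{k-n}M^{-1/2}$.

For the remaining $\theta$, split the elements into $M$ sequences $(a_i)_{k\le i<n}$ with $a_i\in I_i$. By the arithmetic--geometric mean inequality, it suffices to bound the integral of $\prod_i|\cos(\pi a_i\theta)|^M$ for one such sequence. Let $p_i$ be the integer nearest to $a_i\theta$, so that $p_k=0$. Call $i$ \emph{bad} if $\|a_i\theta\|>\beta$. We have
\[
\Big|p_{i+1}-\frac{a_{i+1}}{a_i}p_i\Big|\le\|a_{i+1}\theta\|+\rho^2\|a_i\theta\|.
\]
So $p_i$ leaves at most $\rho^2+2$ choices for $p_{i+1}$, and only one if neither index is bad. If no index were bad, all $p_i$ would vanish and $|\theta|\le\beta\rho^{1-n}$, which is excluded.

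A given set of $s\ge1$ bad indices therefore confines $\theta$ to at most $(\rho^2+2)^{2s}$ intervals of length $\rho^{1-n}$. For such $\theta$ the integrand is at most $T^{-2s}$. The integral is thus at most
\[
\rho^{1-n}\sum_{s\ge1}\binom Ts\big((\rho^2+2)/T\big)^{2s}\ll\rho^{-n}/T.
\]
This is negligible compared with $\rho^{-n}M^{-1/2}$ when $M$ is large.
\end{proof}

Apply the lemma to successive groups of at most $T$ blocks, from the top down. By independence,
\begin{equation}\label{eq:iter}
\PP(|\xi_{k,n}-y|\le C\rho^k)\ge\rho^{k-n}M^{-1-n/T}\qquad(n>k\ge k_0,\ |y|\le C\rho^n).
\end{equation}
For $M$ large in terms of $\rho$, we can fix $k$ satisfying \eqref{eq:central} and $\Sigma_k\ge2C\rho^k+2y_0$.

Given a large integer $N$, let $n$ be maximal with $\Sigma_n\le N$, so that $\rho^n\asymp N$. Choose a subset sum $s$ of $G_n$ with $y:=N-s-\Sigma_n/2\in[0,\rho^{n+1}]$. Each choice of signs corresponds to a subset of $A_0\cap(\rho^k,\rho^n]$ with sum $(\Sigma_n-\Sigma_k)/2+\xi_{k,n}$. Subtracting this sum and $s$ from $N$ leaves $\Sigma_k/2+y-\xi_{k,n}$. By \eqref{eq:central}, the remainder is a sum of distinct elements of $A\cap[1,\rho^k]$ whenever $|\xi_{k,n}-y|\le C\rho^k$. Therefore \eqref{eq:iter} gives
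\[
q_A(N)\gg2^{Mn}\rho^{-n}M^{-n/T}\gg N^{M\log_\rho2-1-(\log_\rho M)/T}.
\]
Since $T$ grows exponentially in $M$, this proves \eqref{eq:count2}.

Finally, let $A$ consist of $M\ge2$ consecutive integers from each large $I_k$. It is admissible because $\|\theta\|\le\|a\theta\|+\|(a+1)\theta\|$. On the other hand,
\[
\sum_{n\le x}q_A(n)\le2^{|A\cap[1,x]|}\ll x^{M\log_\rho2},
\]
so no exponent above $M\log_\rho2-1$ is possible. \qed

\end{document}
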